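\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\coh}{\mathrm{H}}
\newcommand{\ul}{\underline{\lambda}}
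\newcommand{\um}{\underline{\mu}}

\title[Rigidity of quantum representations at odd levels]{Rigidity of quantum representations of mapping class groups at odd levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $\SO$ quantum representations of prime level $\ell$, and the $\SU$ ones of level $2\ell$, are locally rigid on every surface of genus $g\geq 3$, with any boundary and any coloring. This was conjectured by Godfard in the $\SO$ case, and the bound on the genus is optimal. For arbitrary odd $\ell$, we prove that these representations are locally rigid in genus $g\geq 5$ and irreducible in genus $g\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

Quantum representations of mapping class groups are believed to have no deformations in genus at least $3$. For the unitary ones this would follow from Kazhdan's property (T), but no such general principle is available.

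In this paper, we prove rigidity directly for the $\SU$ and $\SO$ theories, by deforming the curve operators along with the representation. At prime levels this covers the whole expected range.

\subsection{The results}

Let $\ell\geq 5$ be odd, and let $S_g^n$ be the compact oriented surface of genus $g$ with $n$ boundary components. The $\SU$ TQFT of level $2\ell$ and the $\SO$ TQFT of level $\ell$ \cite{BHMV} attach to each coloring $\ul$ of the boundary a projective representation
$$\rho_{g,n}(\ul):\Mod(S_g^n)\longrightarrow \mathrm{PGL}_d(\C).$$
The following question goes back at least to L. Funar \cite[Question 2.3]{Funar}.

\begin{question*}
Is $\rho_{g,n}(\ul)$ locally rigid, in the sense that
$$\coh^1(\Mod(S_g^n),\ad\rho_{g,n}(\ul))=0\,?$$
\end{question*}

In genus $g\geq 3$, P. Godfard gave a positive answer for the $\SO$ theory of level $5$, reduced each prime level to finitely many cases, and conjectured that the answer is positive at all prime levels \cite{G1}. He later proved rigidity in both theories for $\ell$ prime, $n=0$ and $g\geq 7$, using Ocneanu rigidity and harmonic forms \cite{G3}. To our knowledge this is the best earlier result; see also \cite{DGS} for density and homological stability at prime levels. Our main result proves the conjecture, and goes beyond prime levels.

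\begin{theorem*}[\textbf{\ref{main}}]
Let $\ell\geq 5$ be odd. Assume that $\ell$ is prime and $g\geq 3$, or that $g\geq 5$. Then for every $n\geq 0$ and every coloring, the $\SU$ representation of level $2\ell$ and the $\SO$ representation of level $\ell$ of $\Mod(S_g^n)$ are locally rigid.
\end{theorem*}

\begin{remark}
The bound $g\geq 3$ cannot be lowered. The $\SO$ representation of level $5$ of $\Mod(S_2)$ is irreducible of dimension $5$, and a nonseparating twist has two eigenvalues, of multiplicities $2$ and $3$. It therefore comes from the Hecke algebra of the braid group $B_6$, and belongs to the one-parameter family of V. Jones \cite[\S10]{Jones}, along which the ratio of the two eigenvalues varies.
\end{remark}

\begin{remark}
We expect the theorem to hold for all odd $\ell$ and $g\geq 3$. Our proof does not cover composite $\ell$ in genus $3$ and $4$; the only missing step is to construct a marking in the sense of Definition~\ref{marking}. We do not treat even $\ell$.
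\end{remark}

\subsection{Irreducibility at composite levels}

For prime $\ell$ the representations are irreducible, because a Dehn twist then determines the corresponding curve operator \cite{Roberts,KS}. For composite $\ell$ this argument fails. Irreducibility was known when a boundary component has color $1$ \cite{KS}, and in cases such as closed surfaces of genus $2$ with $\ell$ a product of two primes \cite{Korinman}. For even $\ell$ it is often false \cite{AF}. The composite case of our main theorem uses the following result.

\begin{theorem*}[\textbf{\ref{irreducibility}}]
Let $\ell\geq 5$ be odd, $g\geq 2$ and $n\geq 0$. Then the nonzero $\SU$ representations of level $2\ell$ and $\SO$ representations of level $\ell$ of $\Mod(S_g^n)$ are irreducible.
\end{theorem*}

\subsection{Outline of the proofs}

A marked deformation is a first order deformation of the representation together with all its curve operators. We show that, for any odd $\ell$, marked deformations are trivial in genus $g\geq 3$ (Theorem~\ref{marked}). There are two steps.

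The first is Lemma~\ref{mainlemma}: a marked deformation is trivial on each one-holed torus. The obstruction does not depend on the colors outside the torus, so we may compute it where a neighboring curve has color $1$. There it is controlled by rigid $2\times 2$ blocks. That the color $1$ is special for point-pushing was observed by T. Koberda and R. Santharoubane \cite{KS}. The transfer of deformation classes to subsurfaces also appears in \cite{G3}.

The second step, in Section~\ref{sectionmarked}, passes from one-holed tori to all subsurfaces. In genus $1$ we use a leading term argument. To raise the genus we use a variant of the main lemma of \cite{G1}.

In Section~\ref{sectionmain} we construct markings. This is immediate when $\ell$ is prime, so that the proof is elementary in this case. For composite $\ell$ we need Theorem~\ref{irreducibility}. It is proved in Appendix~\ref{appendix}, using the Hodge structures on modular functors of \cite{G2}.

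\section{Modular functors}

\subsection{Bases}

Throughout, $\ell\geq 5$ is odd, $k=\ell-2$, $\omega=(k-1)/2$, and $A$ is a primitive $4\ell$-th root of unity. We write $\V$ for the $\SU$ modular functor of level $2\ell$ \cite{BHMV}, with colors $0,1,\dotsc,k$. The choices of $A$ are Galois conjugate, so rigidity and irreducibility do not depend on $A$. When taking adjoints we choose $A=e^{i\pi/2\ell}$, for which the representations are unitary.

The projective anomaly does not depend on the colors. Hence $\Mod(S)$ acts linearly on $\Hom(\V(S,\ul),\V(S,\um))$, and we denote this action by $f\cdot X$.

Curves are simple, closed and taken up to isotopy. They may be parallel to the boundary. We write $S_\gamma$ for $S$ cut along $\gamma$. A \emph{handle} is a subsurface homeomorphic to $S_1^1$. The gluing axiom reads
$$\V(S,\ul)=\bigoplus_x\V(S_\gamma,x,x,\ul),$$
and we call the summands the blocks of $\gamma$. The space $\V(S_0^3,x,y,w)$ has dimension $1$ if $(x,y,w)$ is admissible, that is if
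\begin{equation}\label{admissible}
x+y+w\text{ is even},\qquad |x-y|\leq w,\qquad |x+y-k|\leq k-w,
\end{equation}
and is zero otherwise. So the admissible colorings of a pants decomposition index a basis. The triple $(\omega,\omega,e)$ is admissible for every even color $e$. Consequently, in genus at least $1$, $\V(S,\ul)\neq 0$ exactly when $\sum\lambda_i$ is even.

\subsection{Curve operators}

A curve $\gamma$ defines a curve operator $C_\gamma$, and $f\cdot C_\gamma=C_{f(\gamma)}$. Operators of disjoint curves commute. On the block $x$ of $\gamma$, the operator $C_\gamma$ acts by $\chi_x$, and a lift $\Theta_\gamma$ of the Dehn twist $T_\gamma$ acts by $\theta_x$, where
$$\chi_x=-A^{2x+2}-A^{-2x-2},\qquad \theta_x=(-1)^xA^{x(x+2)}.$$
The $\chi_x$ are distinct, and nonzero because $\ell$ is odd.

A \emph{star} $(b;a_1,\dotsc,a_m)$ consists of disjoint curves $a_i$ each meeting a curve $b$ once. Its regular neighborhood is an $S_1^m$, of which the $a_i$ form a pants decomposition. We use the following standard facts.

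\begin{description}
\item[(I)] The curve operators of $S$ generate the algebra $\bigoplus_{\ul}\End\,\V(S,\ul)$ \cite[3.2]{KS}.
\item[(II)] In the basis of $\V(S_1^m,\um)$ given by the colors $x_i$ of the curves $a_i$ of a star, the entry of $C_b$ from $x$ to $x'$ is nonzero if and only if $|x_i-x_i'|=1$ for all $i$. The curve $b$ colored $k$ gives an invertible polynomial $J_b$ in $C_b$, which maps the line of $(x_i)$ to that of $(k-x_i)$.
\item[(III)] If $\alpha,\beta\subset S_0^4$ meet twice, then $C_\beta$ changes the color of $\alpha$ by $0$ or $\pm2$, and its entries between admissible colors differing by $2$ are nonzero.
\item[(IV)] For such $\alpha,\beta$, let $\gamma,\gamma'$ be the two connected resolutions of $\alpha\cup\beta$, in suitable order. Both separate the same two boundary curves $\partial_1,\partial_2$ from the others $\partial_3,\partial_4$. With $R=C_{\partial_1}C_{\partial_2}+C_{\partial_3}C_{\partial_4}$,
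$$C_\alpha C_\beta=A^2C_\gamma+A^{-2}C_{\gamma'}+R,\qquad C_\beta C_\alpha=A^{-2}C_\gamma+A^{2}C_{\gamma'}+R.$$
The boundary operator of a handle is a polynomial in the operators of its nonseparating curves.
\end{description}
Facts \textbf{(II)} and \textbf{(III)} come from the fusion rules \cite{MV}; see also \cite{MP}. For \textbf{(IV)}, see \cite{BP}. We also use the usual generating sets of mapping class groups and the Birman exact sequence \cite[4.2, 4.4]{FM}, \cite{Gervais}.

\begin{lemma}\label{twists}
\textup{(a)} The ratios $\theta_y/\theta_x$, over ordered pairs with $|x-y|=1$, are distinct.

\textup{(b)} If $\theta_x=\theta_y$, then $x\equiv y\pmod 2$ and $(x+1)^2\equiv(y+1)^2\pmod\ell$. If moreover $x\neq y$, then $\ell$ is composite and $|x-y|\geq 6$.
\end{lemma}

\begin{proof}
The ratios are the numbers $-A^{\pm(2x+3)}$ with $0\leq x<k$, which gives (a). The two congruences follow by comparing $\ell$-th and fourth powers. Then $\ell$ divides $\frac{x-y}{2}\cdot\frac{x+y+2}{2}$. Both factors are less than $\ell$ in absolute value, and the second is nonzero. So the first is not prime to $\ell$.
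\end{proof}

\begin{lemma}\label{generation}
Let $Y$ be a connected surface. All curve operators of $Y$ lie in the algebra $\B$ generated by:
\begin{itemize}
\item[(a)] the nonseparating curves and all boundary curves except one, if $Y$ has genus at least $1$;
\item[(b)] the nonseparating curves, if $Y$ has genus at least $2$.
\end{itemize}
\end{lemma}

\begin{proof}
We write $\gamma\in\B$ for $C_\gamma\in\B$. Suppose that $\gamma$ separates $Y$ into $Y_1$, of positive genus, and $Y_2$, and that the components of $\partial Y$ in $Y_2$ are in $\B$. We claim that $\gamma\in\B$. This is clear if $Y_2$ is a disc or an annulus. Otherwise, by induction on $-\chi(Y_2)$, $\gamma$ bounds a pair of pants in $Y_2$ with two curves of $\B$. It also bounds a pair of pants in $Y_1$ with two curves which are nonseparating in $Y_1$. In the union of these pants, the curves meeting $\gamma$ twice are nonseparating in $Y$. As $A^8\neq1$, \textbf{(IV)} gives $\gamma\in\B$.

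It remains to show that $\partial Y$ is in $\B$. In case (a), let $\partial$ be the missing component. Take $S_1^2\subset Y$ bounded by $\partial$ and a curve $\eta$. By the claim, $\eta\in\B$. Cut this $S_1^2$ along a nonseparating curve $a$, and apply \textbf{(IV)} with $\alpha,\beta$ nonseparating. Then $\gamma,\gamma'$ bound handles, so $C_a^2+C_\partial C_\eta\in\B$. As $C_\eta$ is invertible, $\partial\in\B$.

In case (b), any boundary component $\partial$ lies on an $S_0^4\subset Y$ with connected complement, all of whose other essential or boundary curves are nonseparating in $Y$. We conclude in the same way.
\end{proof}

\section{Main results}

\begin{theorem}\label{main}
Let $\ell\geq5$ be odd and $S=S_g^n$. If $\ell$ is prime and $g\geq3$, or if $g\geq 5$, then for every coloring $\ul$,
$$\coh^1(\Mod(S),\End\,\V(S,\ul))=0.$$
The same holds for the $\SO$ modular functor of level $\ell$.
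\end{theorem}

The adjoint representation $\mathfrak{sl}_d$ is a direct summand of $\End\,\V(S,\ul)$, so this is the rigidity statement of the introduction. By inflation, it implies rigidity for every quotient of $\Mod(S)$ through which the representation factors.

\begin{theorem}\label{irreducibility}
Let $\ell\geq 5$ be odd and $S=S_g^n$ with $g\geq2$. The operators $\Theta_\gamma$ generate $\bigoplus_{\ul}\End\,\V(S,\ul)$. In other words, the nonzero $\V(S,\ul)$ are irreducible and pairwise non-isomorphic. The $\SO$ representations of level $\ell$ are irreducible as well.
\end{theorem}

For even colors, $\V(S,\ul)$ is the tensor product of the $\SO$ representation with the representation of an abelian theory \cite[Theorem 1.5]{BHMV}. So the endomorphisms of the $\SO$ representation form a direct summand of $\End\,\V(S,\ul)$, and both $\SO$ statements follow from the $\SU$ ones. From now on we only consider $\V$.

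\section{Deformations}

Fix a connected colored surface $(S,\ul)$ and write $\V(S)=\V(S,\ul)$. For a curve $\gamma$, we have
$$\End\,\V(S)=K_\gamma\oplus W_\gamma,$$
where $K_\gamma$ and $W_\gamma$ are the kernel and the image of $\ad C_\gamma$. They consist of the block diagonal and of the block off-diagonal operators for $\gamma$.

A cocycle $z:\Mod(S)\to\End\,\V(S)$ defines a deformation $\hat\rho(f)=(1+\epsilon z(f))\rho(f)$ over $\C[\epsilon]/(\epsilon^2)$. We put $\hat\Theta_\gamma=(1+\epsilon z(T_\gamma))\Theta_\gamma$. A relation between Dehn twists holds for the $\hat\Theta_\gamma$ up to the same scalar as for the $\Theta_\gamma$.

\begin{definition}\label{marking}
A \emph{marking} of $z$ is a family of operators $\hat C_\gamma=C_\gamma+\epsilon\dot C_\gamma$, indexed by all curves, such that:
\begin{description}
\item[(M1)] the set $F_\gamma=\{u\mid \dot C_\gamma=[u,C_\gamma]\}$ is nonempty, hence a coset of $K_\gamma$;
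\item[(M2)] $\hat\rho(f)\hat C_\gamma\hat\rho(f)^{-1}=\hat C_{f(\gamma)}$;
\item[(M3)] $\hat C_\gamma$ and $\hat C_\eta$ commute when $\gamma$ and $\eta$ are disjoint;
\item[(M4)] $\hat\Theta_\gamma=(1+\epsilon u)\Theta_\gamma(1-\epsilon u)$ for $u\in F_\gamma$.
\end{description}
A cocycle with a marking is a \emph{marked deformation}.
\end{definition}

We say that $\gamma$ is \emph{undeformed} if $\dot C_\gamma=0$; then $z(T_\gamma)=0$. For a set $\G$ of curves, $K_\G$ and $F_\G$ are the intersections of the $K_\gamma$ and of the $F_\gamma$ over $\G$. For a subsurface $Y$, we define $K_Y$ and $F_Y$ using all the curves of $Y$, including its boundary. Conjugating by $1-\epsilon u$ changes $z$ by a coboundary, and makes all curves of $\G$ undeformed exactly when $u\in F_\G$.

\begin{theorem}\label{marked}
Let $\ell\geq5$ be odd and let $S$ have genus at least $3$. Then every cocycle which admits a marking is a coboundary.
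\end{theorem}

We record three lemmas.

\begin{lemma}\label{disjoint}
If $F_\G\neq\varnothing$ and $\gamma$ is disjoint from the curves of $\G$, then $F_\G\cap F_\gamma\neq\varnothing$.
\end{lemma}

\begin{proof}
We may assume $\G$ undeformed. By \textbf{(M3)}, $\dot C_\gamma\in K_\G$. The map $\ad C_\gamma$ is invertible on $W_\gamma$ and commutes with $\ad C_\eta$ for $\eta\in\G$. So the element of $F_\gamma\cap W_\gamma$ lies in $K_\G$.
\end{proof}

\begin{lemma}\label{restriction}
Let $Y\subset S$ have undeformed boundary. Then $z(f)$ for $f\in\Mod(Y)$, and $\dot C_\gamma$ for $\gamma\subset Y$, lie in
$$K_{\partial Y}=\bigoplus_{\um}\End\,\V(Y,\um)\otimes\End\,\V(S\setminus Y,\um).$$
Applying any linear form to the second factor of a summand gives a marked deformation of $\V(Y,\um)$.
\end{lemma}

\begin{proof}
The first claim follows from \textbf{(M2)} and \textbf{(M3)}. By Lemma~\ref{disjoint}, $F_\gamma$ meets $K_{\partial Y}$. The axioms are linear in $(z,\dot C,u)$, with coefficients acting only on the first factor.
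\end{proof}

The next lemma is a form of \cite[Theorem 4.6]{G1}.

\begin{lemma}\label{central}
Let $S$ have genus at least $3$. If $z(\Mod(S_\gamma))\subset K_\gamma$, then $z(T_\gamma)=0$.
\end{lemma}

\begin{proof}
Let $X=z(T_\gamma)$. For $f\in\Mod(S_\gamma)$, which commutes with $T_\gamma$, we have
\begin{equation}\label{commute}
f\cdot X-X=T_\gamma\cdot z(f)-z(f).
\end{equation}
The right side vanishes, so $X$ and $X^*$ are invariant, and $f\mapsto\tr(X^*z(f))$ is a homomorphism. Now $T_\gamma$ is a boundary twist of a component of $S_\gamma$ of genus at least $2$, whose mapping class group has finite abelianization. Hence $\tr(X^*X)=0$.
\end{proof}

\section{Proof of the main Lemma}

\begin{lemma}\label{mainlemma}
Let $S$ have genus at least $3$. For any marked deformation, and any curves $a,b$ meeting once, $F_a\cap F_b\neq\varnothing$.
\end{lemma}

We first prove the same conclusion for one small surface. The module that appears is a calibrated module of the double affine Hecke algebra of type $A_1$ \cite{Cherednik}, although we will not use this.

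\begin{lemma}\label{colorone}
Let $Y=S_1^2$, with boundary components $\partial_1,\partial_2$ colored $1$ and $c$, where $c$ is odd. For any marked deformation of $\V(Y,1,c)$, and any curves $a,b$ meeting once, $F_a\cap F_b\neq\varnothing$.
\end{lemma}

\begin{proof}
Choose a star $(b;a,a')$ filling $Y$. Let $\delta$ and $\delta'$ bound neighborhoods of $a\cup b$ and of $a'\cup b$. The basis given by $a,a'$ consists of the pairs $(x,x')$ with $|x-x'|=1$ and $c\leq x+x'\leq 2k-c$. By \textbf{(III)}, $C_\delta$ links $(x,x-1)$ with $(x,x+1)$, and $C_{\delta'}$ links $(x'-1,x')$ with $(x'+1,x')$. These links form two disjoint paths. They span the two eigenspaces of $\sigma=(-1)^x=-(-1)^{x'}$.

\textbf{(1) The curves $a,a',\delta,\delta'$.}
By Lemma~\ref{disjoint}, we may assume $a$ and $a'$ undeformed. Then $\hat C_\delta$ preserves the blocks of $a$, and equals $C_\delta$ on those of dimension $1$. Consider a block of dimension $2$. By the lantern relation in $Y_a$, there is a curve $a''$ such that $\Theta_{a'}\hat\Theta_\delta\hat\Theta_{a''}$ is an undeformed scalar on this block. By Lemma~\ref{disjoint} and \textbf{(M4)}, the restrictions of $\hat\Theta_\delta$ and $\hat\Theta_{a''}$ are conjugate to those of $\Theta_\delta$ and $\Theta_{a''}$. So $\tr\,\hat\Theta_\delta$, $\det\hat\Theta_\delta$ and $\tr(\Theta_{a'}\hat\Theta_\delta)$ are undeformed.

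The matrix $\Theta_{a'}$ is diagonal with distinct entries, by Lemma~\ref{twists}. Therefore the diagonal entries of $\hat\Theta_\delta$ and the product of its off-diagonal entries are undeformed. As $\theta_{c-1}\neq\theta_{c+1}$, the same is true of $\hat C_\delta$. The same argument applies to $\delta'$. The links contain no cycle, so a diagonal conjugation makes $\delta$ and $\delta'$ undeformed.

\textbf{(2) The stabilizers of $a$ and $a'$.}
The stabilizer $\Stab(a)$ is generated by $T_a,T_{a'},T_\delta$, the boundary twists, and $\iota=(T_aT_b)^3$. The element $\iota$ fixes every curve of the handle bounded by $\delta$. By \textbf{(I)}, it acts by a scalar on each block of $\delta$. By \textbf{(M2)}, $z(\iota)\in K_\delta$, so $\iota\cdot z(\iota)=z(\iota)$. As $\iota^2=T_\delta$, we get $2z(\iota)=z(T_\delta)=0$. Thus $z$ vanishes on $\Stab(a)$, and likewise on $\Stab(a')$.

\textbf{(3) Exchanging $a$ and $a'$.}
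Let $\pi\in\Mod(Y)$ exchange $a$ and $a'$. By \textbf{(M2)}, $z(\pi)$ is diagonal. Since $\pi$ conjugates the two stabilizers into each other, $z(\pi)$ is invariant under both. In particular it commutes with $\Theta_\delta$ and $\Theta_{\delta'}$, so $z(\pi)\in\C+\C\sigma$. Now $\pi\cdot\sigma=-\sigma$, and $\sigma$ is invariant under both stabilizers. After conjugating by $1+\epsilon s\sigma$ for a suitable $s\in\C$, we may assume that $z$ takes scalar values on the group $G$ generated by $\Stab(a)$ and $\pi$.

\textbf{(4) Point-pushing.}
Let $N\subset\Mod(Y)$ be the kernel of the map that caps $\partial_1$. It is generated by $T_{\partial_1}$, $T_aT_{a'}^{-1}$, and the push $P$ of $\partial_1$ along a loop parallel to $b$, oriented so that $P(a)=a'$. Thus $N\subset G$.

By Lemma~\ref{twists}(a), $\Theta_a\Theta_{a'}^{-1}$ has simple spectrum. The group $N$ also contains $T_\delta T_{\partial_2}^{-1}$ and $T_{\delta'}T_{\partial_2}^{-1}$, and $P\cdot\sigma=-\sigma$. So only scalars are invariant under $N$.

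For $f\in\Mod(Y)$ and $\nu\in N$, compare $z(\nu f)$ with $z(f\,(f^{-1}\nu f))$. This shows that $\nu\cdot z(f)-z(f)$ is a scalar. It has trace zero, so it vanishes. Hence $z(f)$ is a scalar for every $f$. Taking $f(a)=b$ in \textbf{(M2)}, we see that $b$ is undeformed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{mainlemma}]
Let $h$ be the handle filled by $a,b$, and $S'=S\setminus h$. Let $Q$ be the cokernel of $u\mapsto([u,C_a],[u,C_b])$, from $\End\,\V(S)$ to $\End\,\V(S)^2$. We must show that the class $q\in Q$ of $(\dot C_a,\dot C_b)$ vanishes. Note that conjugation does not change $q$. Gluing along $\partial h$ gives
$$Q=\bigoplus_{e,e'}Q_{e,e'}\otimes\Hom(\V(S',e),\V(S',e')),$$
where $e,e'$ are even and $Q_{e,e'}$ is the analogous cokernel for $\Hom(\V(h,e),\V(h,e'))$.

For $\gamma\subset S'$, \textbf{(M3)} gives $[C_\gamma,\dot C_a]=-[\dot C_\gamma,C_a]$, and similarly for $b$. So $\ad C_\gamma$ kills $q$. By \textbf{(I)} applied to $S'$,
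$$q=\sum_e q_e\otimes\id,\qquad q_e\in Q_{e,e}.$$

Fix $e$. Enlarge $h$ by a pair of pants to get $Y\simeq S_1^2$ with connected complement, and conjugate so that $\partial Y$ is undeformed. Let $\Pi$ be the projector on the colors $(1,e+1)$ of $\partial Y$. Lemmas~\ref{restriction} and~\ref{colorone} show that $\Pi q\Pi=0$. The triple $(e,1,e+1)$ is admissible and $S\setminus Y$ has positive genus, so $\Pi$ is nonzero on $\V(S',e)$. Hence $q_e=0$.
\end{proof}

\section{Proof of Theorem~\ref{marked}}\label{sectionmarked}

We start with a lemma of linear algebra.

\begin{lemma}\label{cross}
Let $(b;a_1,\dotsc,a_m)$ be a star with $m\geq2$, and $Y$ its neighborhood. Let $u\in\End\,\V(Y,\um)$ commute with $C_b,C_{a_3},\dotsc,C_{a_m}$ and lie in $K_{a_1}+K_{a_2}$. Then $u=v_1+v_2$, where $v_j$ commutes with $C_b$ and with $C_{a_i}$ for all $i\neq j$.
\end{lemma}

\begin{proof}
A nonzero entry of $u$ changes only $x_1$ or only $x_2$, by an even amount. Suppose that the largest increase of $x_1$ among the nonzero entries is $2d>0$. Write $x^+=x+(2d,0,\dotsc,0)$. Let $D$ be the set of $x$ such that $x$ and $x^+$ are admissible, and let $\varphi(x)$ be the entry of $u$ from $x$ to $x^+$. Call $x,x'\in D$ adjacent if $|x_i-x'_i|=1$ for all $i$.

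\textbf{(1) The set $D$ is connected.}
Put $y_1=x_1+d-k/2$ and $y_i=x_i-k/2$ for $i>1$. These lie in $\frac12+\Z$, as $k$ is odd. By \eqref{admissible}, $D$ is defined by the following conditions, for $a_i,a_j$ consecutive along $b$: the parity of $y_i-y_j$ is prescribed, and $|y_i-y_j|$ and $|y_i+y_j|$ are bounded above. Replacing every $y_i$ by $y_i-\mathrm{sign}(y_i)$ preserves the parities and increases none of the $|y_i\pm y_j|$. Repeating this, we join any point of $D$ to one where all $y_i=\pm\frac12$. The parity conditions allow only two such points, and they are adjacent.

\textbf{(2) The leading term.}
Let $x,x'\in D$ be adjacent, with $x'_1=x_1+1$. Take the entry of $C_bu=uC_b$ from $x$ to $x'^+$. By maximality of $d$, each side has a single term:
$$C_b(x^+\to x'^+)\,\varphi(x)=\varphi(x')\,C_b(x\to x').$$
By \textbf{(II)} and \textbf{(1)}, these equations determine $\varphi$ up to a scalar.

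Let $\delta$ be the boundary curve of a neighborhood of $b\cup a_2\cup\dots\cup a_m$ that meets $a_1$. The operator $C_\delta^d$ commutes with $C_b$, changes only $x_1$, and increases it by at most $2d$. By \textbf{(III)}, its entries from $x$ to $x^+$ are nonzero. Subtracting a multiple of $C_\delta^d$ from $u$ therefore lowers $d$.

\textbf{(3) Conclusion.}
By induction, there is a polynomial $v_1$ in $C_\delta$ such that no nonzero entry of $v_2=u-v_1$ increases $x_1$. But $v_2$ commutes with $J_b$, which reverses the order of the colors. So no nonzero entry of $v_2$ decreases $x_1$ either.
\end{proof}

For the rest of this section, we fix a marked deformation in genus at least $3$.

\begin{lemma}\label{stars}
For any star $\G=(b;a_1,\dotsc,a_m)$ in $S$, we have $F_\G\neq\varnothing$.
\end{lemma}

\begin{proof}
For $m=1$ this is Lemma~\ref{mainlemma}. Let $m\geq2$ and let $Y$ be a neighborhood of the star. By induction and Lemma~\ref{disjoint}, for $j=1,2$ there is $u_j\in F_{\G\setminus\{a_j\}}\cap F_{\partial Y}$. The difference $u=u_1-u_2$ lies in $K_{\partial Y}$ and commutes with $C_b,C_{a_3},\dotsc,C_{a_m}$. Since $u_1\in F_{a_2}$, $u_2\in F_{a_1}$ and $F_{a_1}\cap F_{a_2}\neq\varnothing$, it also lies in $K_{a_1}+K_{a_2}$.

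Apply Lemma~\ref{cross} to each matrix coefficient of $u$ in the factors $\End\,\V(S\setminus Y,\um)$. We get $u=v_1+v_2$ with $v_j\in K_{\G\setminus\{a_j\}}$. Then $u_1-v_1=u_2+v_2$ lies in $F_\G$.
\end{proof}

\begin{lemma}\label{upgrade}
Let $Y\subset S$ be connected of positive genus. Let $\G$ be a set of curves in $Y$ which contains $\partial Y$ and whose twists generate $\Mod(Y)$. Then $F_\G=F_Y$.
\end{lemma}

\begin{proof}
Suppose that $\G$ is undeformed. Then $z$ vanishes on $\Mod(Y)$. By \textbf{(M2)}, all nonseparating curves of $Y$ are undeformed. Let $\gamma$ separate $Y$, and let $Y_1$ be a side of positive genus. By \textbf{(M3)}, $\dot C_\gamma$ commutes with the operators of the nonseparating curves of $Y_1$ and of its boundary curves other than $\gamma$. By Lemma~\ref{generation}(a), $\dot C_\gamma\in K_\gamma$. As $\dot C_\gamma\in W_\gamma$, it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{marked}]
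We show that $F_Y\neq\varnothing$ for every connected $Y\subset S$ of positive genus, by induction on the genus. For $Y=S$, this shows that after conjugation $z$ vanishes on all Dehn twists.

\textbf{(1) Genus $1$.}
Here $Y$ is a neighborhood of a star, and the twists along the star and along $\partial Y$ generate $\Mod(Y)$. We conclude by Lemmas~\ref{stars}, \ref{disjoint} and~\ref{upgrade}.

\textbf{(2) Genus at least $2$.}
Take disjoint handles $h_1,h_2\subset Y$, with $h_i$ filled by curves $a_i,b_i$ meeting once. By induction there are $u_i\in F_{Y_{a_i}}$. Their difference $u=u_1-u_2$ commutes with the curve operators of $Y_{a_1,a_2}$. By \textbf{(I)}, it acts on the summand
$$\V(Y_{a_1,a_2},x_1,x_1,x_2,x_2,\um)\otimes\V(S\setminus Y,\um)$$
as $\id\otimes u_{\um}(x_1,x_2)$, for some endomorphism $u_{\um}(x_1,x_2)$ of the second factor.

We have $u_1\in F_{b_2}$, $u_2\in F_{b_1}$ and $F_{b_1}\cap F_{b_2}\neq\varnothing$. So $u\in K_{b_1}+K_{b_2}$, and
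$$[[u,C_{b_1}],C_{b_2}]=0.$$
Fix $\um$ and colors $e_1,e_2$ of $\partial h_1,\partial h_2$ that occur with it. Then $(x_1,x_2)$ ranges over the rectangle $e_i/2\leq x_i\leq k-e_i/2$. By \textbf{(II)}, the double commutator says that
$$u_{\um}(x_1+1,x_2+1)-u_{\um}(x_1+1,x_2)-u_{\um}(x_1,x_2+1)+u_{\um}(x_1,x_2)=0$$
on each unit square of this rectangle. All these rectangles contain $(\omega,\omega)$. Hence, for every $(x_1,x_2)$ that occurs,
$$u_{\um}(x_1,x_2)=u_{\um}(x_1,\omega)+\big(u_{\um}(\omega,x_2)-u_{\um}(\omega,\omega)\big).$$
Thus $u=v_1+v_2$ with $v_i\in K_{Y_{a_i}}$, and $u_1-v_1=u_2+v_2$ lies in $F_{Y_{a_1}}\cap F_{Y_{a_2}}$. The twists along curves disjoint from $a_1$ or from $a_2$ generate $\Mod(Y)$, so Lemma~\ref{upgrade} applies.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sectionmain}

\subsection{Prime levels}

\begin{proof}[Proof of Theorem~\ref{main} for $\ell$ prime and $g\geq3$]
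Let $z$ be a cocycle and $\gamma$ a curve. By Lemma~\ref{twists}(b), the $\theta_x$ are distinct, so $T_\gamma-1$ is invertible on $W_\gamma$. After conjugation we may assume $z(T_\gamma)\in K_\gamma$. Then \eqref{commute} gives $z(\Mod(S_\gamma))\subset K_\gamma$, and Lemma~\ref{central} gives $z(T_\gamma)=0$.

So each $\hat\Theta_\gamma$ is conjugate to $\Theta_\gamma$ by an element $1+\epsilon u$. Choose a polynomial $\Phi$ with $\Phi(\theta_x)=\chi_x$ for all $x$. Then $\hat C_\gamma=\Phi(\hat\Theta_\gamma)$ is a marking, and Theorem~\ref{marked} applies.
\end{proof}

\subsection{Odd levels}

We now use Theorem~\ref{irreducibility}, whose proof is independent of the preceding three sections. It has the following consequence.
\begin{description}
\item[(R)] If $Y\subset S$ is connected of genus at least $2$, every operator invariant under $\Mod(Y)$ lies in $K_Y$.
\end{description}
We say that a cocycle is \emph{diagonal along $\gamma$} if its restriction to $\Mod(S_\gamma)$ is cohomologous to a cocycle with values in $K_\gamma$. This is automatic when $\gamma$ is trivial or peripheral, and when $\coh^1(\Mod(S_\gamma),W_\gamma)=0$.

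\begin{lemma}\label{criterion}
Let $S$ have genus at least $4$. A cocycle which is diagonal along every curve is a coboundary.
\end{lemma}

\begin{proof}
By assumption there is $\dot C_\gamma\in W_\gamma$ such that $\hat C_\gamma=C_\gamma+\epsilon\dot C_\gamma$ commutes with $\hat\rho(\Mod(S_\gamma))$. Two choices differ by an invariant element of $W_\gamma$. This element is zero by \textbf{(R)}, since $S_\gamma$ has a component of genus at least $2$. Uniqueness gives \textbf{(M2)}, and Lemma~\ref{central} gives \textbf{(M4)}.

Let $\gamma,\eta$ be disjoint, $u\in F_\gamma$ and $u'\in F_\eta$. Then $[\hat C_\gamma,\hat C_\eta]=\epsilon X$ with
$$X=[[u-u',C_\gamma],C_\eta]\in W_\gamma\cap W_\eta,$$
and $X$ is invariant under $\Mod(S_{\gamma,\eta})$. Some component of $S_{\gamma,\eta}$ has genus at least $2$, and it is adjacent to $\gamma$ or $\eta$. So $X=0$ by \textbf{(R)}. We have a marking, and Theorem~\ref{marked} applies.
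\end{proof}

The color $1$ again provides the cases from which we start.

\begin{lemma}\label{offdiagonal}
Let $Y$ be connected, with a boundary component $\eta$. Let $\um,\um'$ be colorings which differ on $\eta$, and $W=\Hom(\V(Y,\um),\V(Y,\um'))$.
\begin{itemize}
\item[(a)] If $Y$ has genus at least $2$, or if some boundary component has color $1$ in both colorings, then $\coh^0(\Mod(Y),W)=0$.
\item[(b)] If $Y$ has genus at least $2$ and two boundary components $\partial_1,\partial_2$ have color $1$ in both colorings, then $\coh^1(\Mod(Y),W)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x\neq x'$ be the two colors of $\eta$. If $\theta_x\neq\theta_{x'}$, the central element $T_\eta$ acts on $W$ by a scalar different from $1$, and all cohomology vanishes. So assume $\theta_x=\theta_{x'}$.

(a) The first case is Theorem~\ref{irreducibility}. In the second, let $\partial_1$ have color $1$, and let $\eta_1$ bound a pair of pants with $\eta$ and $\partial_1$. The eigenvalues of $T_{\eta_1}$ on $W$ are of the form $\theta_{x'\pm1}/\theta_{x\pm1}$, with independent signs. By Lemma~\ref{twists}(a), none equals $1$.

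(b) A cocycle defines an affine action of $\Mod(Y)$ on $W$, and we look for a fixed point. Let $\zeta$ bound an $S_0^4$ with $\eta,\partial_1,\partial_2$, and let $Y'$ be its complement. Inside this $S_0^4$, let $\eta_i$ enclose $\eta$ and $\partial_i$. As in (a), $T_{\eta_i}$ has a unique fixed point $w_i$. This point is fixed by $\Mod(Y_{\eta_i})$, which commutes with $T_{\eta_i}$.

Both $w_1$ and $w_2$ are thus fixed by $\Mod(Y')$. The color of $\zeta$ is within $2$ of $x$ in the source of $W$, and within $2$ of $x'$ in its target. As $|x-x'|\geq6$, these colors always differ. By Theorem~\ref{irreducibility}, $\Mod(Y')$ has no nonzero invariants in $W$. So $w_1=w_2$.

Finally, $\Mod(Y_{\eta_1})$ and $\Mod(Y_{\eta_2})$ generate $\Mod(Y)$. Indeed, the first surjects onto the mapping class group of $Y$ with $\partial_1$ capped. The kernel of the capping map is generated by $T_{\partial_1}$, the pushes of $\partial_1$ along loops disjoint from $\eta_2$, and $T_{\eta_1}T_\eta^{-1}$.
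\end{proof}

\begin{prop}\label{twoones}
If $S$ has genus at least $4$ and two of its boundary components have color $1$, then $\coh^1(\Mod(S),\End\,\V(S,\ul))=0$.
\end{prop}

\begin{proof}
By Lemma~\ref{criterion}, it suffices to show that $\coh^1(\Mod(S_\gamma),W_\gamma)=0$ for each essential $\gamma$. If $\gamma$ is nonseparating, this is Lemma~\ref{offdiagonal}(b).

Otherwise $W_\gamma$ is a sum of tensor products of two modules as in Lemma~\ref{offdiagonal}, one for each side, and we use the K\"unneth formula. If (a) applies to both sides, we are done. If not, one side has genus at most $1$ and contains neither of the two components colored $1$. Then both $\coh^0$ and $\coh^1$ vanish on the other side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $g\geq5$]
Let $z$ be a cocycle.

\textbf{(1) If $Y'\subset S$ is a copy of $S_2^1$ and $Y=S\setminus Y'$, then $z$ is a coboundary on $\Mod(Y)$.}
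The class of the restriction lies in
$$\bigoplus_{e,e'}\coh^1\big(\Mod(Y),\Hom(\V(Y,e),\V(Y,e'))\big)\otimes\Hom(\V(Y',e),\V(Y',e')).$$
It is invariant under $\Mod(Y')$, which commutes with $\Mod(Y)$. By Theorem~\ref{irreducibility}, it has the form $\sum_ez_e\otimes\id$.

Let $\gamma\subset Y'$ be nonseparating, and let $\Pi$ project on its block $1$. Then $\Pi z\Pi$ is a cocycle of $\Mod(S_\gamma)$ with values in $\End\,\V(S_\gamma,1,1,\ul)$. It is a coboundary by Proposition~\ref{twoones}. As $Y'_\gamma$ has genus $1$, $\Pi$ is nonzero on $\V(Y',e)$ for every even $e$. Hence all $z_e$ vanish.

\textbf{(2) The cocycle is diagonal along every curve $\gamma$.}
If $\gamma$ separates $S$ into two pieces of genus at least $2$, this follows from Lemma~\ref{offdiagonal}(a) and the K\"unneth formula. Otherwise there is a subsurface $B\simeq S_{g-2}^1$ disjoint from $\gamma$. Its complement $Y_0$ has genus $2$. By \textbf{(1)}, we may assume that $z$ vanishes on $\Mod(Y_0)$.

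Let $Y'\subset B$ be a copy of $S_2^1$, and $Y=S\setminus Y'$. By \textbf{(1)}, there is $u$ such that $z(f)=u-f\cdot u$ on $\Mod(Y)$. This $u$ is invariant under $\Mod(Y_0)$, so $u\in K_\gamma$ by \textbf{(R)}. Hence $z(f)\in K_\gamma$ for all $f\in\Mod(Y_\gamma)$.

It remains to see that these groups $\Mod(Y_\gamma)$ generate $\Mod(S_\gamma)$. The component of $S_\gamma$ containing $B$ has positive genus outside $B$. So $\Mod(S_\gamma)$ has a standard generating set of twists along curves which miss $B$, or are nonseparating in $B$, or cross $B$ in one nonseparating arc. As $B$ has genus at least $3$, each of these curves misses some $Y'\subset B$.

We conclude by Lemma~\ref{criterion}.
\end{proof}

\appendix

\section{Irreducibility of quantum representations}\label{appendix}

We prove Theorem~\ref{irreducibility}. Let $M$ be the largest number of colors with the same $\theta_x$. If $M=1$, each $C_\gamma$ is a polynomial in $\Theta_\gamma$ and we conclude by \textbf{(I)}, as in \cite{Roberts}. So we assume $M\geq2$. We write $\tau(x)=|x-k/2|-1/2$ for the distance from $x$ to $\{\omega,\omega+1\}$.

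\subsection{Coincidences between twists}

\begin{lemma}\label{multiplicity}
We have $\ell\geq3M^2$, $\ell\geq6M+1$ and $\ell+1\geq(M+2)^2$. Two colors with the same $\tau$, or two colors with $\tau\leq M$, have different twists.
\end{lemma}

\begin{proof}
Modulo a prime power $q^j$ with $q$ odd, a residue has at most $q^{j/2}$ square roots if $j$ is even, and at most $2q^{(j-1)/2}$ if $j$ is odd. So a residue modulo $\ell$ has at most $2\sqrt{\ell/3}$ square roots. Exactly one of $x+1$ and $\ell-(x+1)$ has a given parity. By Lemma~\ref{twists}(b), $M\leq\sqrt{\ell/3}$. The next two inequalities follow if $M\geq3$. If $M=2$, they hold because $\ell\geq12$ is odd and composite, so $\ell\geq 15$.

The colors $x$ and $k-x$ have opposite parities. Moreover $2(x+1)\equiv\pm(2\tau(x)+1)$ modulo $\ell$, so $\theta_x$ determines $\tau(\tau+1)$ modulo $\ell$. Finally, $M(M+1)<\ell$.
\end{proof}

\begin{lemma}\label{nearcenter}
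Let $a,b\subset S$ meet once. A nonzero $\Theta_b$-stable subspace of $\bigoplus_{\ul}\V(S,\ul)$ has a nonzero projection on some block $x$ of $a$ with $\tau(x)<M$.
\end{lemma}

\begin{proof}
Take an eigenvector $w$ of $\Theta_b$ in the subspace. It is a sum of at most $M$ eigenvectors of $C_b$, each of the form $\Phi(C_b)w$ with $\deg\Phi<M$. If $w$ vanished on the blocks with $\tau<M$, these eigenvectors would vanish on the blocks $\omega$ and $\omega+1$. By \textbf{(II)}, on each space attached to the handle of $a,b$, the operator $C_b$ is tridiagonal with nonzero off-diagonal entries. An eigenvector of such a matrix cannot have two consecutive zero coordinates.
\end{proof}

\subsection{One-holed tori}

For $0\leq p\leq\omega$, let $E_p=\V(S_1^1,2p)$ and $d_p=\omega+1-p$. Fix curves $a,b$ meeting once. The curve $a$ gives a basis $(v_x)$ of $E_p$, indexed by the $2d_p$ colors with $\tau(x)<d_p$. We write $(w_x)$ for the basis given by $b$.

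We use the following theorem of Godfard \cite[\S1.3, \S1.5]{G2}; the genus $0$ Hodge numbers were also computed in \cite{BFM}. The local systems of $\V$, on the compactified moduli stacks of twisted curves, carry polarizable complex variations of Hodge structure which are compatible with gluing. We choose the root of unity denoted $s=r-2$ there, with $r=\ell$, and specialize the two variables to $(u,v)=(1,t)$. The Hodge polynomials are then computed by the commutative $\Z[t^{\pm1}]$-algebra with basis $[0]=1,[1],\dotsc,[k]$ in which
$$[1][j]=[j+1]+\nu_j[j-1],\qquad \nu_{\omega+1}=t,\qquad \nu_j=1\text{ otherwise}.$$
In particular, the coefficient of $[y]$ in $[j][x]$ is a power of $t$ if $(j,x,y)$ is admissible, and zero otherwise. At the boundary point where $a$ is pinched, $v_x\in E_p$ is homogeneous. Its degree is the exponent of $t$ in the coefficient of $[x]$ in $[2p][x]$.

We also use that a polarizable variation is a direct sum of subvariations with irreducible local systems, and that on an irreducible local system the variation is unique up to shift \cite[1.13]{Deligne}.

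\begin{lemma}\label{degrees}
Two basis vectors $v_x,v_y\in E_p$ have the same degree if and only if $\min(\tau(x),p)=\min(\tau(y),p)$. In particular, exactly $\min(p+1,d_p)$ degrees occur.
\end{lemma}

\begin{proof}
The coefficient of $[y]$ in $[1]^j[x]$ counts the paths of length $j$ from $x$ to $y$, with a weight $t$ for each step from $\omega+1$ to $\omega$. For $j\leq\omega$, $[j]$ is the monic Chebyshev polynomial of degree $j$ in $[1]$, which has integer coefficients and the parity of $j$.

Suppose $2p\leq\omega$. The largest number of weighted steps in a loop of length $2p$ at $x$ is $\max(p-\tau(x),0)$. When this number is positive, it is smaller for shorter loops. It is therefore the degree of $v_x$.

Suppose $2p>\omega$, so that $\tau(x)<d_p\leq p$ for all $x$. Induction on $y$ gives $[k][y]=[k-y]$ for $y\leq\omega$, and $[k][y]=t[k-y]$ for $y>\omega$. With $j=k-2p\leq\omega$, we get $[2p]=[k][j]$. A path of length $j$ from $x$ to $k-x$ has at most $(j-1)/2-\tau(x)$ weighted steps if $x\leq\omega$, and at most one more if $x>\omega$. These bounds are attained, and only by paths of full length. In both cases the degree of $v_x$ is $(j+1)/2-\tau(x)$.
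\end{proof}

\begin{prop}\label{tori}
As representations of $\Mod(S_1^1)$, $E_p$ is irreducible for $p\geq M$, and $E_p,E_{p'}$ have no common irreducible summand for $p\neq p'$.
\end{prop}

\begin{proof}
\textbf{(1) The main summand.}
Let $p\geq1$, and write $E_p=\bigoplus U_i$ as a sum of irreducible subvariations. Each $U_i$ is graded and stable under $\Theta_a$. If $\tau(x)<p$, the line of $v_x$ is a joint eigenspace for the degree and $\Theta_a$, by Lemmas~\ref{degrees} and~\ref{multiplicity}. So $v_x$ lies in one of the $U_i$, and the others have zero $v_x$-coordinate. Say $v_\omega\in U_1$. Applying a mapping class that sends $a$ to $b$, we see that $w_\omega\in U_1$ and that the other summands have zero $w_\omega$-coordinate.

Every $v_x$ has a nonzero $w_\omega$-coordinate. Indeed, $v_x$ is an eigenvector of $J_a$, so otherwise its $w_{\omega+1}$-coordinate would vanish too. This is impossible for an eigenvector of the tridiagonal matrix $C_a$. Symmetrically, all the $v_x$-coordinates of $w_\omega$ are nonzero. We conclude that:
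\begin{itemize}
\item $\Theta_a$ has the same set of eigenvalues on $U_1$ as on $E_p$;
\item the other $U_i$ lie in the span of the $v_x$ with $\tau(x)\geq p$, so each has a single degree.
\end{itemize}
If $p\geq M$, Lemma~\ref{nearcenter} shows that $E_p=U_1$.

\textbf{(2) Common summands.}
Suppose that $p>p'$ and that there is a common summand. The boundary twists agree, so $\ell$ divides $p(p+1)-p'(p'+1)$. Hence $3M^2\leq\ell\leq2p^2$, and $E_p$ is irreducible. It is isomorphic to an irreducible subvariation $U\subsetneq E_{p'}$, up to shift. In particular $p'<M$. Counting degrees gives $\min(p+1,d_p)\leq p'+1$, so
$$d_p\leq p'+1\leq M.$$

If $p'=0$, then $d_p=1$ and $4p(p+1)=(\ell-3)(\ell-1)\equiv3\pmod\ell$, a contradiction. So $p'\geq1$, and \textbf{(1)} applies to $E_{p'}$. The eigenvalues of $\Theta_a$ on $U$ are the $\theta_x$ with $\tau(x)<d_p$. The colors with $\tau(x)=d_p$ occur in $E_{p'}$, and give other eigenvalues by Lemma~\ref{multiplicity}. So $U$ is not the main summand. It has a single degree, whence $d_p=1$.

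By Lemma~\ref{nearcenter}, $U$ has a nonzero $v_x$-coordinate for some $x$ with $p'\leq\tau(x)<M$. Then $\theta_x$ is an eigenvalue on $U$, so it equals $\theta_\omega$ or $\theta_{\omega+1}$. This contradicts Lemma~\ref{multiplicity}.
\end{proof}

\subsection{Higher genus}

\begin{proof}[Proof of Theorem~\ref{irreducibility}]
We return to the unitary choice of $A$. Let $X$ be an endomorphism of $\bigoplus_{\ul}\V(S,\ul)$ commuting with all the $\Theta_\gamma$. By the double commutant theorem, \textbf{(I)} and Lemma~\ref{generation}(b), it suffices to show that $X$ commutes with $C_a$ for every nonseparating $a$.

By Proposition~\ref{tori}, $X$ commutes with $C_\delta$ whenever $\delta$ bounds a handle. On the blocks of $\delta$ of color at least $2M$, it also commutes with all curve operators of this handle.

Suppose that $X$ has a nonzero component from the block $x'$ to the block $x\neq x'$ of $a$. Then $\theta_x=\theta_{x'}$. Put $\bar x=\min(x,k-x)$. By Lemma~\ref{multiplicity}, $\bar x\neq\bar x'$. Replacing $X$ by $X^*$ if necessary, we may assume $\bar x>\bar x'$. As $(\bar x+1)^2\equiv(\bar x'+1)^2\pmod\ell$, we get $(\bar x+1)^2\geq\ell+1$, so
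$$\bar x\geq M+1.$$
Let $U$ be the image of this component. It is stable under $\Mod(S_a)$. If $\delta$ bounds a handle containing $a$, then $U$ is stable under $C_\delta$, and only colors $e\leq 2M-2$ of $\delta$ occur in $U$.

Fix such a $\delta$, and a nonseparating curve $a_2$ in a second, disjoint handle. Let $Z\simeq S_0^4$ be the subsurface of $S_{a,a_2}$ which contains $\delta$ and is bounded by the two sides of $a$, one side of $a_2$, and a fourth curve. By Lemma~\ref{nearcenter}, $U$ has a nonzero projection on a summand $\V(Z,x,x,y,w)\otimes V'$ with $\tau(y)<M$. Applying all linear forms on $V'$ to this projection, we obtain a nonzero subspace
$$U_0\subset\V(Z,x,x,y,w).$$
It involves only colors $e\leq 2M-2$ of $\delta$. It is stable under $C_{\delta'}$ for every $\delta'\subset Z$ enclosing the two sides of $a$.

Take $\alpha,\beta\subset Z$ meeting twice, such that $\delta$ is one of the connected resolutions of $\alpha\cup\beta$. By \textbf{(IV)}, $U_0$ is stable under $C_\alpha C_\beta$. By \textbf{(III)}, this operator raises the color of $\delta$ by at most $4$, with a nonzero entry from $e$ to $e+4$ whenever both are admissible. Apply this to the largest $e$ occurring in $U_0$. It shows that $e+4$ is not admissible, so the largest admissible color of $\delta$ is at most $2M$.

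On the other hand, by \eqref{admissible} this largest color is $\min(2\bar x,\,k-|y+w-k|)$. We have $|y-w|\leq e\leq2M-2$ and $|2y-k|\leq2M-1$. So, by Lemma~\ref{multiplicity},
$$k-|y+w-k|\geq\ell-4M+1\geq2M+2.$$
Since also $2\bar x\geq2M+2$, this is a contradiction.
\end{proof}

\end{document}
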